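\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Sch}{\mathsf{\Sigma}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
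\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\frQ}{\mathfrak{Q}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cX}{\check{\mathscr{X}}}
\newcommand{\hX}{\widehat{\mathscr{X}}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\tY}{\widetilde{\mathscr{Y}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Lefschetz collections for $\Sy^2\mP^n$ and $\mathrm{T}_4$]
{Short proofs of the Hosono--Takagi theorems\\ on $\Sy^2\mP^n$ and double symmetroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n=3,4$, Hosono and Takagi constructed 1) a dual Lefschetz decomposition
of a categorical resolution of $\Sy^2\mP^n$, and 2) a Lefschetz collection on
a resolution of the double cover of the locus of quadrics of rank at most $4$
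in $\mP^n$. We give short proofs of both results, valid for every $n\geq 3$.
The main point is that the second resolution is a free quotient by $\GL_4$,
on which the sheaves of the collection are tautological.
\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\mC$, and $V$ denotes a vector space of dimension $n+1$.

Let $\X=\Sy^2\mP(V)$, and let $\cX\to\X$ be its resolution by the Hilbert
scheme of two points. Let $\Y=\mathrm{T}_4$ be the double cover of the locus
of quadrics of rank at most four in $\mP(V)$ given by the choice of a ruling,
and let $\tY\to\Y$ be the resolution constructed in \cite{Geom}. As evidence
for a homological projective duality \cite{HPD} between $\X$ and $\Y$ when
$n=3,4$, Hosono and Takagi proved two main results in \cite{HT}. One is a dual
Lefschetz decomposition of Kuznetsov's categorical resolution
$\check{\sD}\subset\sD^b(\cX)$ \cite[Thms.~3.1 and 3.7]{HT}. The other is a
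vanishing theorem for four locally free sheaves on $\tY$, which yields a
Lefschetz collection \cite[Thm.~5.1]{HT}. We prove both for all $n\geq3$
(Theorems \ref{thm:X}, \ref{thm:full} and \ref{thm:Y}). From \cite{HT} and
\cite{Geom} we take only the definitions.

The theorem on $\tY$ is the harder one, and the only proof known to us is that
of \cite{HT} and its precursor \cite{HT0}. It treats small twists by comparing
$\tY$ with a Grassmann bundle. For large twists it needs the structure of the
exceptional divisor of $\tY\to\Y$, a flattening of its contraction
\cite[\S5]{Geom}, and the restrictions of the sheaves to the components of a
degenerate fiber \cite[App.~A]{HT}.

Our proof never looks at this divisor. We show that $\tY$ is the quotient of
an open subset of
\[
R=\Hom(V,W)\times\rG(3,\wedge^2W),\qquad \dim W=4,
\]
by $\GL(W)$, and that the four sheaves come from homogeneous bundles on the
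second factor (Proposition \ref{prop:quot}). On $R$ itself the vanishing is
nearly automatic, since in almost every case the scalars of $\GL(W)$ leave no
invariants. Passing to the open subset takes one table of weights and one
application of the Borel--Weil--Bott theorem (Proposition \ref{prop:comp}).

We have not found this description of $\tY$ in the literature. The singular
variety $\Y$ was presented as a quotient, by other groups, by Chung and Moon
\cite{CM} and by Ottem and Rennemo \cite{OR}. Viewing a flip as a change of
quotient is standard \cite{Th}. The weight argument is Teleman's \cite{Te},
see also \cite{HL}, and it has been used for exceptional collections on other
quotients, for instance in \cite{CT,MM}.

For $\cX$, the proof in \cite{HT} is an induction on $n$ with a case analysis
at each step. We instead push forward line bundles from the blow-up of
$\mP(V)\times\mP(V)$ along the diagonal. This idea is not new. The matching
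decomposition of the orbifold $[\mP(V)^2/\mZ_2]$ is due to Rennemo \cite{Ren},
see also Mironov \cite{Mir}, and Krug, Ploog and Sosna \cite{KPS} embed the
derived category of the orbifold in $\sD^b(\cX)$. Section \ref{sec:X} is a
direct version of that route which needs neither of these theorems.

\section{Basic results}

\subsection{Borel--Weil--Bott theorem}
We need only the following part of this theorem \cite[Cor.~4.1.9]{W}. We write
$\Sch^\mu$ for Schur functors, and call a sheaf \emph{acyclic} if all its
cohomology groups vanish.

\begin{thm}\label{thm:Bott}
Let $\sS$ and $\sQ$ be the universal subbundle and quotient bundle on a
Grassmannian, and let $\gamma=(\mu;\nu)$ be the concatenation of two
nonincreasing integer sequences of lengths $\rank\sQ$ and $\rank\sS$. The
bundle $\Sch^\mu\sQ\otimes\Sch^\nu\sS$ has no higher cohomology if $\gamma$ is
nonincreasing. It is acyclic if two of the numbers $\gamma_i-i$ coincide.
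\end{thm}

\subsection{Local cohomology along a stratum}
Let a connected reductive group $G$ act on a smooth variety $R$. We write
$H^\bullet_G(R,-)$ for cohomology on the stack $[R/G]$. Let
$\lambda\colon\mC^*\to G$ be a one-parameter subgroup with centralizer $G_0$.
Let $\mathfrak{u}\subset\mathrm{Lie}\,G$ be the sum of the negative weight
spaces, and $P$ the parabolic subgroup with Lie algebra
$\mathrm{Lie}\,G_0\oplus\mathfrak{u}$. The \emph{weights} of an equivariant
bundle at a $\lambda$-fixed point are those of $\lambda$ on its fiber. A
subscript $k$ denotes the summand of weight $k$.

A smooth closed $G$-stable subvariety $\Theta\subset R$ with normal bundle $N$
is a \emph{$\lambda$-stratum with center $Z$} if
\begin{enumerate}[(a)]
\item $\Theta=G\times_PZ^+$ for a $P$-stable subvariety $Z^+\subset\Theta$,
\item the map $\pi(x)=\lim_{z\to\infty}\lambda(z)x$ makes $Z^+$ a bundle of
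affine spaces over its $\lambda$-fixed locus $Z$, and
\item the weights of $N|_Z$ are positive.
\end{enumerate}
The next lemma is the computation behind Teleman's quantization theorem
\cite[\S2]{Te}, with weight zero allowed.

\begin{lem}\label{lem:Te}
Let $\Theta$ be a $\lambda$-stratum of codimension $d$, and $\sE$ an
equivariant bundle such that $(\sE\otimes\det N)|_Z$ has nonnegative weights.
Then the cohomology with supports in $\Theta$ is
\[
H^{\bullet}_{G,\Theta}(R,\sE)\simeq
H^{\bullet-d}\bigl(Z,((\sE\otimes\det N)|_Z)_0\bigr)^{G_0}.
\]
If the right hand side vanishes, for example if all the weights are positive,
then $H^\bullet_G(R,\sE)\simeq H^\bullet_G(R\setminus\Theta,\sE)$.
\end{lem}

\begin{proof}
The only nonzero local cohomology sheaf of $\sE$ along $\Theta$ is in degree
$d$. Its filtration by order of pole has quotients
$\sE^{(k)}=\sE\otimes\det N\otimes\Sy^kN$, $k\geq0$. By (a) and (b),
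$H^\bullet_G(\Theta,\sE^{(k)})=H^\bullet_P(Z^+,\sE^{(k)})$ is the limit of a
Hochschild--Serre spectral sequence with first page
\[
\bigl(\wedge^i\mathfrak{u}^*\otimes H^j(Z,\pi_*\sE^{(k)})\bigr)^{G_0}.
\]
The weights of $\mathfrak{u}^*$, of $N|_Z$, and of the ideal of $Z$ in
$\pi_*\sO_{Z^+}$ are positive, while $G_0$-invariants have weight zero. So
only $i=k=0$ contributes, and $\pi_*\sE^{(0)}$ may be replaced by
$(\sE^{(0)}|_Z)_0$. The last assertion follows from the long exact sequence of
local cohomology.
\end{proof}

\subsection{Lefschetz collections}
Fix a line bundle, and write $(t)$ for the twist by its $t$-th power. Let
$\sD_0\supset\dots\supset\sD_k$ be admissible subcategories. The sequence
$\sD_0,\sD_1(1),\dots,\sD_k(k)$ is a \emph{Lefschetz collection} if there is no
nonzero morphism from a later term to an earlier one. Under the same
condition, $\sD_k(-k),\dots,\sD_1(-1),\sD_0$ is a \emph{dual Lefschetz
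collection}. One speaks of a \emph{decomposition} of the category that the
terms generate. Recall that on a smooth projective variety an exceptional
collection generates an admissible subcategory \cite{Bon}, which is in
particular closed under direct summands.

\section{Dual Lefschetz decomposition in $\sD^b(\cX)$}\label{sec:X}

In this section $n\geq2$ and $r=\lfloor n/2\rfloor$.

\subsection{The resolution $\cX$ and its double cover}
Let $\sF$ be the universal subbundle on $\rG(2,V)$, so that
$\cX=\mP(\Sy^2\sF)\subset\rG(2,V)\times\X$. Let $H$ and $L$ be the pull-backs
of the hyperplane classes of $\X\subset\mP(\Sy^2V)$ and of $\rG(2,V)$. Here
$(t)$ means the twist by $tH$. The exceptional divisor $E$ of
$f\colon\cX\to\X$ is defined by the discriminant, so $E\sim2H-2L$. The map
$f_E\colon E\to\mP(V)$ is a $\mP^{n-1}$-bundle with relative hyperplane class
$L$, and $H|_E$ is pulled back from $\mP(V)$.

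Set $\hX=\mP(\sF)\times_{\rG(2,V)}\mP(\sF)$. The projection
$p\colon\hX\to\mP(V)^2$ is the blow-up of the diagonal. Let $D$ be its
exceptional divisor and $\sigma$ the exchange of the factors. Multiplication
defines a double cover $q\colon\hX\to\cX$ with involution $\sigma$, ramified
along $D\simeq E$. We have $q^*\sO(H)=p^*\sO(1,1)$ and $D\sim q^*(H-L)$. Define
\[
\Phi=q_*\mathbf{L}p^*(-)\otimes\sO(-L),\qquad \sT_i=\Phi\,\sO(i,0).
\]
Then $\Phi\sigma^*\simeq\Phi$ and $\Phi\,\sO(i-t,-t)=\sT_i(-t)$. The first
three $\sT_i$ give the four sheaves of \cite[Thm.~3.1]{HT}:
\begin{equation}\label{eq:T}
\sT_0=\sO(-H)\oplus\sO(-L),\qquad \sT_1=\sF,\qquad
\sT_2=T_{\cX/\rG(2,V)}(-H+L).
\end{equation}
To see this, embed $\hX$ in $\cX\times_{\rG(2,V)}\mP(\sF)$ as the divisor of
binary quadratics with a chosen linear factor. Its class is $2h+H-2L$, where
$\sO(-h)\subset\sF$ is the tautological line bundle. Now push forward
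\[
0\to\sO((i-2)h-H+L)\to\sO(ih-L)\to\sO_{\hX}(ih-L)\to0
\]
to $\cX$, and use $\sF^*=\sF(L)$. For $i=0$ the resulting extension is split by
the trace, and for $i=2$ we obtain the relative Euler sequence twisted by $L$.

\subsection{Homological properties of the sheaves $\sT_i$}
By (\ref{eq:T}), the following contains \cite[Thm.~3.1]{HT}.

\begin{thm}\label{thm:X}
\begin{enumerate}[$(1)$]
\item The sequence $\sO(-H),\sO(-L),\sT_1,\dots,\sT_{n-r}$ is an exceptional
collection.
\item For $0\leq i,j\leq n-r$ and $1\leq t\leq n$, the sheaf
$\sT_i^*\otimes\sT_j(-t)$ is acyclic unless $i=j=t=(n+1)/2$.
\end{enumerate}
\end{thm}

\begin{proof}
The fiber product $\hX\times_{\cX}\hX$ is the union of the graphs of the
identity and of $\sigma$, which meet along $D$. Hence a line bundle $\sL$ on
$\mP(V)^2$ gives an exact sequence
\begin{equation}\label{eq:qq}
0\to(p^*\sigma^*\sL)(-D)\to q^*q_*p^*\sL\to p^*\sL\to0.
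\end{equation}
Take $\sL=\sO(i,0)$ and apply $\Ext^\bullet(-,p^*\sO(j-t,-t))$. By adjunction
and $\mathbf{R}p_*\sO=\mathbf{R}p_*\sO(D)=\sO$, we get a long exact sequence
\[
\to H^\bullet(\sO(j-i-t,-t))\to H^\bullet(\sT_i^*\otimes\sT_j(-t))
\to H^\bullet(\sO(j-t,-t-i))\to
\]
whose outer terms are computed on $\mP(V)^2$.

Let $1\leq t\leq n$. The left term vanishes. The right term vanishes unless
$j\geq t$ and $t+i\geq n+1$. Since $i,j\leq(n+1)/2$, this proves (2).

Let $t=0$ and $i\geq j$. If $i\geq1$, the right term vanishes, and the left
term is $\mC$ for $i=j$ and zero for $i>j$. If $i=j=0$, the middle term has
total dimension two, so the two summands of $\sT_0$ are exceptional and
mutually orthogonal. This proves (1).
\end{proof}

\subsection{Dual Lefschetz decomposition of the categorical resolution}
Kuznetsov's categorical resolution \cite{Lef} of $\sD^b(\X)$, as chosen in
\cite[\S3.4]{HT}, is the subcategory $\check{\sD}\subset\sD^b(\cX)$ of objects
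whose derived restriction to $E$ lies in
\[
\sC_0=\langle f_E^*\sD^b(\mP(V))\otimes\sO(-L),\ f_E^*\sD^b(\mP(V))\rangle.
\]
Put $r_t=n-r$ for $0\leq t\leq r$ and $r_t=r$ for $r<t\leq n$, and set
\[
\sA_t=\langle\sO(-H),\sO(-L),\sT_1,\dots,\sT_{r_t}\rangle.
\]
For $n=2,3,4$ the next statement is \cite[Thm.~3.7]{HT}.

\begin{thm}\label{thm:full}
There is a dual Lefschetz decomposition
\[
\check{\sD}=\langle\sA_n(-n),\dots,\sA_1(-1),\sA_0\rangle.
\]
\end{thm}

\begin{proof}
The right hand side is semiorthogonal by Theorem \ref{thm:X}. Indeed, the
exception there has $j=t=r+1$, and $\sT_{r+1}$ is a generator only of
$\sA_0,\dots,\sA_r$. Let $\sD'$ be the admissible subcategory it generates.
Restricting (\ref{eq:qq}) to $D\simeq E$ and using $D\sim q^*(H-L)$, we see that
$\sT_i(-t)|_E\in\sC_0$. Thus $\sD'\subset\check{\sD}$.

\smallskip\noindent{\bf Step 1.}
\emph{$\sD'$ contains $\sO(jH)$ and $\sO(jH-L)$ for all $j\in\mZ$.}

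The triangulated subcategory $\sK=\Phi^{-1}(\sD')$ is $\sigma$-stable. It
contains $\sO(a,b)$ whenever $\min(a,b)=-t\in[-n,0]$ and $|a-b|\leq r_t$. So
for $-r\leq b\leq0$ it contains $\sO(a,b)$ for the $n+1$ consecutive values
$b-r\leq a\leq b+n-r$, and hence for all $a$ by the Koszul complex on
$\mP(V)$. The same holds with $a$ and $b$ exchanged. The remaining points of
the square $[-n,0]^2$ lie in $[-n,-r-1]^2$, where $|a-b|\leq r$. Therefore
$\sK$ contains $\sO(a,b)$ on the whole square, and then for all $a,b$ by the
Koszul complexes again. The claim follows from $\Phi\,\sO(j,j)=\sT_0(j)$.

\smallskip\noindent{\bf Step 2.}
\emph{If $\sE\in\check{\sD}$ and $\Ext^\bullet(\sE,\sD')=0$, then $\sE=0$.}

For $2\leq k\leq n-1$ we have $\Ext^\bullet(\sE,\sO_E(jH-kL))=0$, because
$\sE|_E\in\sC_0$ and both $\sO(-k)$ and $\sO(1-k)$ are acyclic on
$\mP^{n-1}$. Step 1 and the sequences
\[
0\to\sO((j-2)H-(k-2)L)\to\sO(jH-kL)\to\sO_E(jH-kL)\to0
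\]
now give $\Ext^\bullet(\sE,\sO(jH-kL))=0$ for all $j$ and $0\leq k\leq n-1$.
Since $H$ is ample on $\X$, the derived dual $\sE^\vee$ satisfies
$\mathbf{R}f_*\sE^\vee(-kL)=0$ for these $k$.

We conclude as in \cite[Lem.~3.2.2]{VdB}. A fiber of $f$ has dimension less
than $n$, so $n$ general sections of $L$ have no common zero near it. Their
Koszul complex extends the vanishing from $n$ consecutive values of $k$ to all
$k\in\mZ$. As $L$ is $f$-ample, $\sE=0$.

\smallskip
Since $\sD'$ is admissible, Step 2 shows that $\sD'=\check{\sD}$.
\end{proof}

\section{Locally free sheaves on $\tY$ as tautological bundles}\label{sec:quot}

From now on $n\geq3$.

\subsection{The resolution $\tY$ and its sheaves}\label{sub:def}
We recall the definitions of \cite[\S4]{HT}. For a four-dimensional space $W$,
a \emph{$\rho$-plane} is a subspace $\ell\wedge W\subset\wedge^2W$, where
$\ell\subset W$ is a line. Let $\frQ$ be the universal quotient bundle on
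$\rG(n-3,V)$, and let $\Y_3=\rG(3,\wedge^2\frQ)$, with universal sequence
$0\to\sS\to\wedge^2\frQ\to\sQ\to0$. Let $\Y_2\to\Y_3$ be the blow-up of the
locus $\mP(\frQ)$ of $\rho$-planes. Its exceptional divisor $F_\rho$ is a
$\mP^{n-3}\times\mP^5$-bundle over $\rG(n-2,V)$. The smooth projective variety
$\tY$ is obtained from $\Y_2$ by blowing down the factors $\mP^{n-3}$.

The sheaves $\widetilde{\sQ}$, $\widetilde{\sS}_L^*$ and
$\widetilde{\frQ}$ on $\tY$ are those whose pull-backs to $\Y_2$ are
\[
\sQ,\qquad\sS^*\otimes\det\frQ,\qquad
\bigl(\Ker(\frQ^*\to\ell^*|_{F_\rho})\bigr)^*,
\]
where $\ell$ is the tautological line bundle on $\mP(\frQ)$. The morphism
$\tY\to\Y\to\mP(\Sy^2V^*)$ sends a general point $(V_{n-3},S)$ to the quadric
swept out by the linear spaces in the conic $\mP(S)\cap\rG(2,V/V_{n-3})$. Let
$M$ be the pull-back of $\sO(1)$. In the rest of the paper $(t)$ means the
twist by $M^t$.

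\subsection{$\tY$ as a quotient}
Fix $W=\mC^4$ and set
\[
G=\GL(W),\qquad\mG=\rG(3,\wedge^2W),\qquad R=\Hom(V,W)\times\mG.
\]
We also write $\sS,\sQ$ for the universal bundles on $\mG$, and $W$ for the
equivariant bundle $W\otimes\sO$. Let $R'\subset R$ be the open set of pairs
$(\phi,S)$ for which $\wedge^2V\to\wedge^2W/S$ is onto. On $R'$ we have
$\rank\phi\geq3$. Let $\Theta_\rho\subset R'$ be the closed set where $S$ is a
$\rho$-plane, and put $R^\circ=R'\setminus\Theta_\rho$.

\begin{prop}\label{prop:quot}
There is an isomorphism $\tY\simeq[R^\circ/G]$ under which
\begin{gather*}
\widetilde{\frQ}=W,\qquad\widetilde{\sS}_L^*=\sS^*\otimes\det W,\qquad
\widetilde{\sQ}=\sQ,\\
M=\det\sQ\otimes\det W^*,\qquad
\omega_{\tY}=M^{-6}\otimes(\det W)^{2-n}.
\end{gather*}
\end{prop}

\begin{proof}
The part of $[R'/G]$ where $\phi$ is onto is $\Y_3$, with $W=\frQ$. We compare
it with $[R^\circ/G]$ in charts.

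\smallskip\noindent{\bf Step 1.} \emph{Charts.}
Write $V=I\oplus K$ with $\dim I=3$, and fix a volume form on $I$. Let
$R_I\subset R'$ be the open set where $\wedge^2I\to\wedge^2W/S$ is bijective.
These sets cover the locus $\rank\phi=3$, as we may take $K=\Ker\phi$. They
also cover $\Theta_\rho$, as we may take $K=\Ker(V\to W/\ell)$.

On $R_I$ the map $\phi$ embeds $I$ in $W$. If $J$ is a complementary line,
then $S$ is the graph of a map $I\otimes J\to\wedge^2I\simeq I^*$, that is, of
a bilinear form $\beta$ on $I$ with values in $J^*$. Adding $v\in I$ to a
generator of $J$ changes $\beta(x,y)$ by the skew form $\pm x\wedge v\wedge y$.
So there is exactly one $J$ for which $\beta$ is symmetric. This works in
families, and gives
\[
[R_I/G]\simeq\Hom(K,I)\times
\bigl[\bigl(\Hom(K,J)\times\Hom(J,\Sy^2I^*)\bigr)/\GL(J)\bigr].
\]
Denote the last two coordinates by $\alpha\in\mC^{n-2}$ and $\beta\in\mC^6$.
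They have weights $1$ and $-1$ for $\GL(J)$. The map $\phi$ is onto exactly
when $\alpha\neq0$, and $S$ is a $\rho$-plane exactly when $\beta=0$.

\smallskip\noindent{\bf Step 2.} \emph{The variety.}
In this chart $\Y_3=\{\alpha\neq0\}$ is the total space of $\sO(-1)^{\oplus6}$
over $\Hom(K,I)\times\mP^{n-3}$, and $[R^\circ/G]=\{\beta\neq0\}$ is the total
space of $\sO(-1)^{\oplus(n-2)}$ over $\Hom(K,I)\times\mP^5$. Blowing up the
zero section of either gives the total space of $\sO(-1,-1)$ over
$\Hom(K,I)\times\mP^{n-3}\times\mP^5$. These descriptions glue, since the
charts are preimages of open sets in the Grassmannian of quotients of
$\wedge^2V$. Thus $[R^\circ/G]$ is obtained from $\Y_2$ by blowing down the
factors $\mP^{n-3}$ of $F_\rho$, so it is $\tY$.

\smallskip\noindent{\bf Step 3.} \emph{The sheaves.}
An equivariant bundle on $R'$ has two pull-backs to $\Y_2$, through $\Y_3$ and
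through $\tY$, and they are identified away from $F_\rho$. On $[R_I/G]$ the
bundles $\sQ\simeq\wedge^2I$ and $\sS^*\otimes\det W\simeq I^*$ are trivial, so
for them the identification extends across $F_\rho$. For $W=I\oplus J$, the
pull-back of $J$ through $\tY$ is the tautological line bundle of $\mP^5$. The
pull-back through $\Y_3$ maps to it by $\beta$, with a simple zero along
$F_\rho$. Since $J=\ell$ on $\Theta_\rho$, the pull-back of $W^*$ through
$\tY$ is $\Ker(\frQ^*\to\ell^*|_{F_\rho})$, as required.

\smallskip\noindent{\bf Step 4.} \emph{The line bundles.}
The determinant $\delta(x)$ of $x\wedge-\colon W/\mC x\to\wedge^2W/S$ is a
quadratic form in $x\in W$ with values in $\det\sQ\otimes\det W^*$. Its zero
set is the union of the lines in $\mP(W)$ that belong to
$\mP(S)\cap\rG(2,W)$. These fill $\mP(W)$ only if $S$ is a $\rho$-plane, so
$\phi^*\delta\neq0$ at the points of $R^\circ$ where $\phi$ is onto. The other
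points lie in a chart $R_I$, where $\delta(x)=\pm\beta(x,x)$ for $x\in I$.
Hence $\phi^*\delta$ vanishes nowhere on $\tY$. It defines the morphism to
$\mP(\Sy^2V^*)$, which gives the formula for $M$. Finally, $G$ acts trivially
on $\det\mathrm{Lie}\,G$, and $\det\sS\otimes\det\sQ=(\det W)^3$. Therefore
\[
\omega_{\tY}=(\det W)^{-n-1}\otimes\det(\sS\otimes\sQ^*)
=(\det\sQ)^{-6}\otimes(\det W)^{8-n}.\qedhere
\]
\end{proof}

\section{Lefschetz collection in $\sD^b(\tY)$}

\subsection{Homological properties of the four sheaves}
For $n=3,4$ the following contains \cite[Thm.~5.1]{HT}.

\begin{thm}\label{thm:Y}
\begin{enumerate}[$(1)$]
\item The sequence $\sO_{\tY},\,\widetilde{\frQ},\,\widetilde{\sS}_L^*,\,
\widetilde{\sQ}$ is a strongly exceptional collection.
\item Let $\sA$ and $\sB$ be members of this sequence. Then
\[
H^\bullet(\tY,\sA^*\otimes\sB(-t))=0\quad\text{for}\quad
\begin{cases}
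n=3,\ 1\leq t\leq5,\\
n=3,\ t=6,7,\ \sA=\sO_{\tY},\\
n\geq4,\ 1\leq t\leq2n+1,\\
n\geq4,\ t=2n+2,\ \sA\text{ preceding }\sB.
\end{cases}
\]
\end{enumerate}
\end{thm}

By Proposition \ref{prop:quot}, the sheaf in question and its Serre dual,
\[
\sE=\sA^*\otimes\sB\otimes M^{-t}\quad\text{and}\quad
\sE'=\sA\otimes\sB^*\otimes M^{t-6}\otimes(\det W)^{2-n},
\]
come from equivariant bundles on $\mG$, and so extend to $R$. We use $\sE$ for
small $t$ and $\sE'$ for large $t$.

\begin{prop}\label{prop:comp}
\begin{enumerate}[$(1)$]
\item If $t\leq3$, then $H^\bullet(\tY,\sE)\simeq H^\bullet_G(R,\sE)$.
\item Let $t\geq4$. If $n=3$, assume also that $t\leq5$ or $\sA=\sO$. Then
$H^\bullet(\tY,\sE')\simeq H^\bullet_G(R,\sE')$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:comp}}
We remove $R\setminus R^\circ$ one stratum at a time and apply Lemma
\ref{lem:Te}.

\smallskip\noindent{\bf Step 1.} \emph{The strata.}
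For $1\leq s\leq4$, write $W=I\oplus J$ with $\dim J=s$. Let $\lambda$ have
weight $0$ on $I$ and weight $1$ on $J$. Then $P$ is the stabilizer of $I$,
and the locus $\rank\phi=4-s$ is $G\times_P(\Surj(V,I)\times\mG)$. Its normal
space is $\Hom(\Ker\phi,J)$, of weight $1$ and dimension $s(n-3+s)$.

Divide $\mG$ into Schubert strata $C$ according to the dimensions of
$S\cap\wedge^2I$ and $S\cap(I\wedge W)$. Each $C$ is $P$-stable. Passing from
$S$ to its associated graded space $\lim_{z\to\infty}\lambda(z)S$ makes $C$ a
bundle of affine spaces over its fixed locus $C^\lambda$. The stratum $C$ is
determined by the weights of $\sQ$ on $C^\lambda$, and its normal bundle there
is the part of $\sS^*\otimes\sQ$ of positive weight.

Remove the sets $G\times_P(\Surj(V,I)\times C)$ in order of decreasing $s$, and
for each $s$ in order of increasing dimension. Each is closed when it is
removed, and is then a $\lambda$-stratum with center
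$Z=\Surj(V,I)\times C^\lambda$. We keep only the last one, where $s=1$ and
$S\cap\wedge^2I=0$. What is left is $R'$.

It remains to remove $\Theta_\rho$. Take $\dim J=1$, and now let $\lambda$
have weight $-1$ on $J$ and $0$ on $I$, so that $P$ is the stabilizer of $J$.
Then $\Theta_\rho=G\times_PZ^+$ with
\[
Z^+=\Surj(V,I)\times\Hom(V,J)\times\{J\wedge W\}.
\]
Its normal space is a six-dimensional quotient of
$\Hom(I\otimes J,\wedge^2I)$ and has weight $1$. So $\Theta_\rho$ is a
$\lambda$-stratum too.

\smallskip\noindent{\bf Step 2.} \emph{The weights.}
Let $l$, $m$ and $\eta$ be the weights of $\det W$, $M$ and $\det N$ on $Z$.
Thus $m$ is the sum of the weights of $\sQ$, minus $l$. For $\Theta_\rho$ we
have $l=-1$ and $\eta=6$. For the other strata $l=s$ and
\[
\eta=s(n-3+s)+\textstyle\sum_{a,b}\max(a-b,0),
\]
where $a$ runs over the three weights of $\sQ$ and $b$ over the other three
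weights of $\wedge^2W$. The table lists all the strata, with weights written
as strings of digits and $\bar1=-1$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c|c|c}
 &\wedge^2W&\sQ&m&\eta&w&w'&c\\ \hline
s=4&222222&222&2&4n+4&10&8&2\\
s=3&111222&111,112,122,222&0,1,2,3&3n+m^2&7&5&2\\
s=2&011112&111,012,112&1,1,2&2n-2+3m&4&3&2\\
s=2&011112&011&0&2n-2&4&2&1\\
s=1&000111&011,111&1,2&n-2+(m+1)^2&2&2&1\\
s=1&000111&001&0&n-1&2&\mathbf{1}&1\\
\Theta_\rho&\bar1\bar1\bar1000&000&1&6&3&5&1
\end{array}
\]
Here $w$ and $w'$ are lower bounds, for $n\geq3$, of $\eta-3m$ and
$\eta-2m-(n-2)l$ respectively. The number $c$ is the length of an interval
containing all weights of $\sO$, $W$, $\sS^*\otimes\det W$ and $\sQ$. So the
weights of $\sA^*\otimes\sB$ lie in $[-c,c]$.

Since $m\geq0$ in every row, the weights of $\sE\otimes\det N$ are at least
$w-c$ when $t\leq3$, and those of $\sE'\otimes\det N$ are at least $w'-c$ when
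$t\geq4$. We always have $w>c$, so Lemma \ref{lem:Te} proves (1). We also have
$w'>c$, except for the bold entry, where $w'=c$. To prove (2), it suffices to
show that $H^\bullet(Z,(\sE'\otimes\det N)_0)^{G_0}=0$ for that one stratum.

\smallskip\noindent{\bf Step 3.} \emph{The stratum with $s=1$ and $m=0$.}
On its center, $S=\wedge^2I_1\oplus(I_2\otimes J)$ for two arbitrary planes
$I_1,I_2\subset I$. We have $G_0=\GL(I)\times\GL(J)$. The second factor is
$\lambda$, and the first acts freely on $Z$. The quotient $\overline Z$ is a
$\mP^2\times\mP^2$-bundle over $\rG(n-2,V)$, on which $I$ becomes the universal
quotient bundle. So we must show that $(\sE'\otimes\det N)_0$ is acyclic on
$\overline Z$.

Put $\sL_i=I/I_i$. The decompositions into weights $0$ and $1$ are
\begin{gather*}
W=I\oplus J,\qquad\sQ=(I_1\otimes\sL_1)\oplus(\sL_2\otimes J),\\
\sS^*\otimes\det W=(I_2\otimes\sL_2)\oplus(\sL_1\otimes J).
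\end{gather*}
Hence $M=\sL_1\otimes\sL_2$. The normal bundle is built from
$\Hom(\Ker\phi,J)$ and $\Hom(\wedge^2I_1,\sL_2\otimes J)$, so
$\det N=M\otimes J^{n-1}$. Therefore
\begin{equation}\label{eq:zero}
(\sE'\otimes\det N)_0=
\sA_0\otimes(\sB_1)^*\otimes J\otimes(\sL_1\otimes\sL_2)^{t-5}
\otimes(\det I)^{2-n}.
\end{equation}
Here $(\sB_1)^*\otimes J$ is $0$, $\sO$ or $\sL_i^{-1}$, and $\sA_0$ is $\sO$,
$I$, or the kernel of $I\otimes\sL_i\to\sL_i^2$. It is thus enough to treat
sheaves of the form
\[
\sU\otimes\sL_1^a\otimes\sL_2^b\otimes(\det I)^{2-n},\qquad
\sU\in\{\sO,I\},\quad t-6\leq\min(a,b)\leq t-5,
\]
where only $\sU=\sO$ occurs if $\sA=\sO$.

As $t\geq4$, we have $a,b\geq-2$. If $a$ or $b$ is negative, the sheaf is
acyclic on the fibers $\mP^2\times\mP^2$. Otherwise its derived direct image
on $\rG(n-2,V)$ is $\sU\otimes\Sy^aI\otimes\Sy^bI\otimes(\det I)^{2-n}$. By
Pieri's rule this is a sum of bundles $\Sch^\mu I\otimes(\det I)^{2-n}$ with
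$\mu_3\in\{0,1\}$, and $\mu_3=1$ requires $\sU=I$ and $a,b\geq1$. For $n=3$
the hypothesis of (2) excludes this. So $0\leq\mu_3\leq n-3$ in all cases. For
$\gamma=(\mu_1+2-n,\mu_2+2-n,\mu_3+2-n;0,\dots,0)$, the number
$\gamma_3-3=\mu_3-n-1$ is then one of $-4,\dots,-n-1$. By Theorem
\ref{thm:Bott} these bundles are acyclic. \qed

\subsection{Proof of Theorem \ref{thm:Y}}
Say that an equivariant bundle $\sU$ on $\mG$ has \emph{degree} $e$ if a
scalar $z\in G$ acts on it by $z^e$. The functions on $\Hom(V,W)$ form the
symmetric algebra of $V\otimes W^*$, so
\begin{equation}\label{eq:inv}
H^\bullet_G(R,\sU)=
\bigl(\Sy^e(V\otimes W^*)\otimes H^\bullet(\mG,\sU)\bigr)^G.
\end{equation}
This is zero if $e<0$, and is $H^\bullet(\mG,\sU)^G$ if $e=0$. The four sheaves
have degrees $0,1,2,2$, and $M$ has degree $2$. Thus
\[
\deg\sE=\deg\sB-\deg\sA-2t,\qquad
\deg\sE'=\deg\sA-\deg\sB+2t-4(n+1).
\]

Consider the cases listed in (2), together with the case where $t=0$ and $\sB$
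precedes $\sA$. Put $\sU=\sE$ if $t\leq3$ and $\sU=\sE'$ if $t\geq4$. By
Proposition \ref{prop:comp} and Serre duality, it suffices to show
$H^\bullet_G(R,\sU)=0$. In all these cases $\deg\sU\leq0$. Equality holds only
for the following bundles, written up to a power of $\det W$:
\begin{align*}
&\sS^*(k)\text{ or }\sQ(k),&&k=-1\text{ or }2n-5&&(t=1\text{ or }2n+1),\\
&\sS^*\otimes\sQ^*(k),&&k=0\text{ or }2n-4&&(t=0\text{ or }2n+2).
\end{align*}
Their sequences $\gamma$ are $(k,k,k;0,0,-1)$, $(k+1,k,k;0,0,0)$ and
$(k,k,k-1;0,0,-1)$. Each satisfies $\gamma_3\geq\gamma_4-1$, so there is no
higher cohomology by Theorem \ref{thm:Bott}.

They have no invariant sections either. The group $\mathrm{SL}(W)$ acts on
$\wedge^2W$ as the special orthogonal group of the Pl\"ucker form. A general
$S$ is nondegenerate, and is fixed by
$\mathrm{SO}(S)\times\mathrm{SO}(S^\perp)$. This group fixes no nonzero vector
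in $S$, $S^\perp$ or $S\otimes S^\perp$, which are the fibers of the three
bundles. An invariant section therefore vanishes at a general point. This
proves (2) and the semiorthogonality in (1).

Finally, let $t=0$ and let $\sA,\sB$ be arbitrary. The irreducible summands of
$\sA^*\otimes\sB$ on $\mG$ again satisfy $\gamma_3\geq\gamma_4-1$, so there is
no higher cohomology on $\mG$, and hence none on $\tY$. The traceless parts of
$\sS^*\otimes\sS$ and $\sQ^*\otimes\sQ$ have $\gamma_3=\gamma_4-1$ and are
acyclic. Together with $(W^*\otimes W)^G=\mC$, this gives
$\Hom_{\tY}(\sA,\sA)=\mC$ and completes the proof. \qed

\subsection{The Lefschetz collections}
For $n=3,4$ the following gives \cite[Cors.~5.11 and 5.13]{HT}.

\begin{cor}
Set $\sD=\langle\sO_{\tY},\widetilde{\frQ},\widetilde{\sS}_L^*,
\widetilde{\sQ}\rangle$ and
$\sD^\dagger=\langle\widetilde{\sS}_L,\widetilde{\frQ}^*,\sO_{\tY},
\widetilde{\sQ}^*(1)\rangle$.
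\begin{enumerate}[$(1)$]
\item For $n=3$, the sequence $\sD,\sD(1),\dots,\sD(5),\sO_{\tY}(6),
\sO_{\tY}(7)$ is a Lefschetz collection.
\item For $n\geq4$, both $\sD,\sD(1),\dots,\sD(2n+1)$ and
$\sD^\dagger,\sD^\dagger(1),\dots,\sD^\dagger(2n+1)$ are Lefschetz collections.
\end{enumerate}
\end{cor}

\begin{proof}
The assertions about $\sD$ restate Theorem \ref{thm:Y}. Since
$\Ext^\bullet(\sB^*(t),\sA^*)=H^\bullet(\sA^*\otimes\sB(-t))$, the twists of
$\widetilde{\sQ}^*,\widetilde{\sS}_L,\widetilde{\frQ}^*,\sO_{\tY}$ by
$0,\dots,2n+1$ also form an exceptional collection when $n\geq4$. By the case
$t=2n+2$, we may delete its first member and append
$\widetilde{\sQ}^*(2n+2)$. This gives the assertion about $\sD^\dagger$.
\end{proof}

\begin{rem}
The restriction for $n=3$ in Theorem \ref{thm:Y} cannot be dropped. For $t=6$
and $(\sA,\sB)=(\widetilde{\sQ},\widetilde{\sS}_L^*)$, the sheaf
(\ref{eq:zero}) has direct image $I^*\otimes I$, which is not acyclic. All the
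other strata contribute zero, as does (\ref{eq:inv}), so the vanishing fails
for this pair.
\end{rem}

\end{document}
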